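\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{\bf Dynamic Panel Mixed Logit Models\\ with Arbitrarily Many Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper shows that the panel length needed to estimate a dynamic multinomial choice model, with a fixed effect for every individual and alternative, does not depend on the number of alternatives. The model is a mixed logit with a bounded index, so independence of irrelevant alternatives is not imposed. The index may depend on the whole choice history, and covariates may respond to past choices in an unknown way. Under ergodicity and identification conditions, we estimate the common parameters from $n$ individuals and $T$ periods with an error of order $(nT)^{-1/2}+e^{-cT}$. The estimator can be made asymptotically normal and efficient whenever $T/\log n\to\infty$. No constant depends on the number of alternatives, which may far exceed $nT$. The same error bound holds for counterfactual market shares and welfare, and it is sharp for the common parameters up to the value of $c$. The construction rests on a branching recursion that turns an individual's choices into an exactly unbiased measurement of her vector of baseline choice probabilities.
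\end{abstract}

\section{Introduction}

A household that keeps buying the same product may face a switching cost, or it may simply like the product. Telling the two apart calls for a dynamic choice model with an unrestricted effect for each individual and each alternative. With $Q$ alternatives, such a model has $Q-1$ incidental parameters per individual (Neyman and Scott, 1948). In data on products, restaurants or migration destinations, $Q$ is often far larger than the number $T$ of observed choices, and most of these parameters belong to alternatives that the individual is never seen to choose. This paper shows that the common parameters can nevertheless be estimated efficiently, and that $T$ only has to be large relative to $\log n$, whatever the value of $Q$.

One line of work removes the fixed effects exactly. Rasch (1960), Chamberlain (1980) and Honor\'e and Kyriazidou (2000) do so by conditioning. Bonhomme (2012), Kitazawa (2022), Dano (2023) and Honor\'e and Weidner (2025) do so with moment conditions. Our starting point is Dano, Honor\'e and Weidner (2026), who obtain moment conditions for the dynamic multinomial logit by permuting outcomes over time. Their construction needs only three periods. It requires a single lag, strictly exogenous covariates, and independence of irrelevant alternatives (IIA). They leave efficiency, richer dependence, and models without IIA as open problems. Exact methods cannot settle all of these: when covariates respond to past choices, even the binary logit coefficient fails to be point identified at any fixed $T$ (Bonhomme, Dano and Graham, 2023). Semiparametric methods avoid IIA by leaving the error distribution unspecified, and so do not estimate substitution patterns (Shi, Shum and Song, 2018; Khan, Ouyang and Tamer, 2021).

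A second line of work lets $T$ grow and corrects the bias (Hahn and Newey, 2004; Hahn and Kuersteiner, 2011). Bonhomme, Jochmans and Weidner (2026) correct it to any fixed order. They require the effects of each unit to have bounded dimension and to be consistently estimable. Closest to our rate is the approximate operator inversion of Beyhum, Dhaene, Pakel and Weidner (2026), which builds on Dhaene and Weidner (2023). It gives exponentially small bias for average effects without estimating the fixed effects, but it keeps their dimension fixed and excludes feedback. In the related problem of inverting market shares, Berry, Linton and Pakes (2004) need the number of sampled consumers to grow with the number of products.

We work with the mixed logit, a class that can approximate any random utility model (McFadden and Train, 2000), and we allow arbitrary lags and unknown feedback. Our main result, Theorem~\ref{th:main}, gives the error bound
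\[
|\widehat\theta-\theta_0|\le Ce^{-cT}+O_P\big((nT)^{-1/2}\big),
\]
together with asymptotic normality and efficiency when $T/\log n\to\infty$. Both statements are uniform in $Q$. To our knowledge, no earlier result gives $\sqrt{nT}$ inference in this model when $Q$ is large relative to $T$. Our estimator does not need to know $Q$, nor the attributes of alternatives that the individual never chooses.

The construction starts from the individual's baseline choice probabilities $\mu$, the normalized exponentials of her fixed effects. This vector cannot be estimated accurately when $Q\gg T$. We show that it can be measured \emph{without bias}, using a number of periods that has exponential tails, and with a variance that is bounded in every direction (Theorem~\ref{th:measure}). The vector $\mu$ solves a self-consistency equation, so one measurement can be built from one observed choice and further measurements made later. Because alternatives are gross substitutes, the equation is a contraction, and the recursion can be arranged to die out. Products of successive measurements then estimate nonlinear functionals of $\mu$, including the efficient score (Theorem~\ref{th:functional}).

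Several ingredients are borrowed. The contraction is a relative of the one in Berry, Levinsohn and Pakes (1995). Random truncation of series is a standard debiasing device (McLeish, 2011; Lyne et al., 2015), and branching representations are used for nonlinear differential equations (Henry-Labord\`ere et al., 2019). Functionals that can be estimated from a geometric number of draws appear in Nacu and Peres (2005). Inserting separate estimators into the terms of a power series is the method of Koltchinskii and Li (2023). The difficulty specific to our problem is that no draw from $\mu$ is observed. Each choice comes from a different nonlinear distortion of $\mu$, and the distortion depends on earlier choices.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:moments} constructs the measurements and the moment conditions. Section~\ref{sec:estimation} treats identification and estimation. Section~\ref{sec:limits} gives two impossibility results, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

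\section{Mixed logit model}\label{sec:model}

We observe a random sample of $n$ individuals in periods $t=1,\ldots,T$, together with an initial history, and we usually omit the individual's index. The choice $Y_t\in\{1,\ldots,Q\}$ maximizes
\[
U_{qt}=z_t(q,\nu_t,\theta_0)+A_q+\varepsilon_{qt}.
\]
The $A_q$ are fixed effects, and $A_q=-\infty$ is allowed. The $\varepsilon_{qt}$ are independent type I extreme value shocks. The taste shock $\nu_t$ is drawn afresh each period from a known distribution $G$, and it induces correlation across alternatives. The index $z_t$ is a known function of the covariates up to period $t$ and the choices up to period $t-1$. An example is
\[
z_t(q,\nu,\theta)=X_{t,q}'(\beta+\Sigma\nu)+\gamma(1-\varrho)\sum_{s<t}\varrho^{\,t-1-s}\,1\{Y_s=q\},
\]
where $\theta=(\beta,\Sigma,\gamma,\varrho)$. This combines random coefficients with the loyalty variable of Guadagni and Little (1983). With $\Sigma=0$ and $\varrho=0$ it is a multinomial logit with one lag. The dimension $d$ of $\theta$ is fixed throughout.

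Let $\F_t$ contain the fixed effects, any other permanent unobservables, the choices up to $t$ and the covariates up to $t+1$. Write $\E_t=\E(\cdot\mid\F_t)$. Conditional statements refer to regular conditional distributions. Nothing is assumed in this section or the next about how $X_{t+1}$ depends on the past or on the fixed effects.

Define $\mu_q=e^{A_q}/\sum_{q'} e^{A_{q'}}$. For a vector $a$ and a function $f$ of the alternative, write
\[
a(f)=\sum_q a_qf(q),\qquad \|f\|^2=\mu(|f|^2),\qquad \|f\|_0=\|f-\mu(f)\|.
\]
Fix $B\ge1$, and put $\kappa=e^{-2B}$ and $K_{t\nu}(q)=\exp\{z_t(q,\nu,\theta)-B\}$. For a probability vector $a$, let
\[
\pi^a_{t\nu}(q)=\frac{a_qK_{t\nu}(q)}{a(K_{t\nu})},\qquad
w^a_t(q)=\int\frac{K_{t\nu}(q)}{a(K_{t\nu})}\,dG(\nu),\qquad
\Phi^a_t(q)=a_q\,w^a_t(q).
\]
Thus $\Phi_t^a=\int\pi^a_{t\nu}\,dG$ is the vector of mixed logit probabilities. We write $\Phi_t^{a,\theta}$ when the parameter needs to be shown, and $\Phi_z$ for the same expression at a generic index function $z$.

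\begin{assumption}[Model]\label{as:model}
The set $\Theta\subset\mathbb R^d$ is compact and convex, and contains the ball of radius $1/B$ around $\theta_0$. Each map $\theta\mapsto z_t(q,\nu,\theta)$ is real for real $\theta$, and is holomorphic and bounded by $B$ on the complex $1/B$-neighborhood of $\Theta$. The choices satisfy
\[
P(Y_t=q\mid\F_{t-1})=p_t(q):=\Phi_t^{\mu,\theta_0}(q).
\]
\end{assumption}

The substantive restriction is the bound on the index. In the example it holds if $\nu$ and the covariates are bounded and $\varrho$ stays away from one. Complex values of $\theta$ serve only to bound derivatives. For real $\theta$ we have
\begin{equation}\label{eq:bounds}
\kappa\le K_{t\nu}\le1,\qquad \kappa\le w_t^a\le 1/\kappa,\qquad \kappa\mu\le p_t\le\mu/\kappa .
\end{equation}
The letters $c$ and $C$ denote positive constants that may change between occurrences. They depend only on $\Theta$ and on the constants in the assumptions and in Definition~\ref{def:regular}. \emph{They never depend on $Q$, $n$, $T$, $G$, the fixed effects or the feedback process.}

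\section{Moment conditions with many fixed effects}\label{sec:moments}

In this section we extend the panel beyond $T$ by fictitious periods with $z_t=0$. The feasible statistics in Theorem~\ref{th:functional} do not use them. Auxiliary random draws are independent of the data, and are added to the conditioning information once they have been made.

\subsection{Example: the multinomial logit}

Suppose that $K_{t\nu}=K_t$ does not depend on $\nu$. Starting at any date, go through the choices in order and accept $Y_s$ with probability $\kappa/K_s(Y_s)$, evaluated at $\theta_0$. This is rejection sampling (von Neumann, 1951). We have
\[
P(Y_s=q\text{ and }Y_s\text{ is accepted}\mid\F_{s-1})=\mu_q\cdot\frac{\kappa}{\mu(K_s)} .
\]
The second factor is unknown, but it does not depend on $q$ and is at least $\kappa$. Hence the first accepted choice has exactly the distribution $\mu$, and the wait for it exceeds $\ell$ with probability at most $(1-\kappa)^\ell$. Lags, feedback and the size of the choice set play no role.

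Without IIA the argument fails. The acceptance probability would have to be proportional to $1/w_s^\mu(Y_s)$, whose shape depends on the unknown $\mu$. We will replace the exact draw by a random signed vector with mean $\mu$.

\subsection{A self-consistency equation}

Let $\delta_q$ be the point mass at $q$ and put $\Psi_t(a)=a-\kappa\Phi_t^a$. At $\theta_0$,
\begin{equation}\label{eq:self}
\mu=\E_{t-1}\big[\kappa\,\delta_{Y_t}+\Psi_t(\mu)\big].
\end{equation}
It therefore suffices to estimate $\Psi_t(\mu)$ without bias from periods \emph{after} $t$. At that point $z_t$ is known, so it does not matter how it was generated. The derivatives of $\Phi_t$ and $\Psi_t$ are described by the operators
\[
D^a_{t\nu}f=\frac{K_{t\nu}}{a(K_{t\nu})}\big(f-\pi^a_{t\nu}(f)\big),\qquad
D^a_t=\int D^a_{t\nu}\,dG,\qquad P^a_t=\mathrm{Id}-\kappa D^a_t .
\]
Note that $a(D^a_{t\nu}f)=0$. Put $\rho=1-\kappa^3$.

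\begin{lemma}\label{lem:contraction}
Let $\theta$ be real and let $a,b$ be probability vectors. Omitting $t$:
\begin{enumerate}
\item[(i)] $\displaystyle \Phi^b(f)-\Phi^a(f)=(b-a)(D^af)-\int (b-a)(D^a_\nu f)\,\frac{(b-a)(K_\nu)}{b(K_\nu)}\,dG$.
\item[(ii)] $a(g\,D^af)=\int\mathrm{Cov}_{\pi^a_\nu}(f,g)\,dG$ for real $f$ and $g$.
\item[(iii)] $\Psi(a)\ge0$ and $|\Psi(a)-\Psi(b)|_1\le\rho\,|a-b|_1$. If $\mu(f)=0$, then $\|P^\mu f\|\le\rho\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi^b_\nu(f)-\pi^a_\nu(f)=(b-a)(D^a_\nu f)\,a(K_\nu)/b(K_\nu)$, which gives (i). Part (ii) follows from the definition of $D^a$. For (iii), $\Psi(a)\ge0$ by \eqref{eq:bounds}. Next,
\[
P^af=(1-\kappa w^a)f+\kappa\int\frac{K_\nu}{a(K_\nu)}\,\pi^a_\nu(f)\,dG .
\]
So $P^a$ is a Markov matrix with invariant distribution $a$, and each of its rows is at least $\kappa^3a$. We can thus write $P^af=\kappa^3a(f)+\rho\widetilde Pf$, where $\widetilde P$ is also Markov with invariant distribution $a$. Jensen's inequality gives the bound on $\|P^\mu f\|$. By (i), the derivative of $\Psi$ at $a$ maps a vector $v$ with zero sum to $vP^a=\rho\,v\widetilde P$, whose $\ell^1$ norm is at most $\rho|v|_1$. Integrate along the segment from $a$ to $b$.
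\end{proof}

Iterating \eqref{eq:self} backward in time gives a biased first estimate of $\mu$, which we call the \emph{pilot}. It is computed at a preliminary parameter value $\bar\theta\in\Theta$, which we treat as nonrandom in this section.

\begin{lemma}\label{lem:pilot}
Let Assumption~\ref{as:model} hold. For every $\delta>0$ there are $L_0$ and $r_0>0$, not depending on $Q$, with the following property. From periods $t+1,\ldots,t+L_0$ one can compute a probability vector $a$ such that, if $|\bar\theta-\theta_0|\le r_0$, then
\[
\E_t|a(f)-\mu(f)|^2\le\delta^2\|f\|^2\qquad\text{for every $\F_t$-measurable $f$.}
\]
The map $\bar\theta\mapsto a$ is Lipschitz from $\Theta$ to $\ell^1$, with a constant not depending on $Q$.
\end{lemma}

The proof is in Appendix~\ref{app:aux}. The pilot is supported on at most $L_0$ alternatives, so it can be far from $\mu$ in $\ell^1$. It is accurate only for test functions chosen before it is computed.

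\subsection{Unbiased measurement of the fixed effects}

We expand $\Psi(\mu)$ around the pilot, using Lemma~\ref{lem:contraction}(i). The linear term needs one further measurement of $\mu$. Because this term is contracted, we can omit it with positive probability and reweight it otherwise. The remainder needs many measurements, but it is of second order, so we need to compute it only rarely. On average, each measurement then requires fewer than one further measurement.

Fix an integer $M$ and a pilot accuracy $\delta$, and put $u=1-\kappa/2$. A \emph{call} started at date $t$ does the following. Any calls that it makes are run one after another on the next unused periods.
\begin{enumerate}
\item Read period $s=t+1$. Then compute a pilot $a$ from the next $L_0$ periods.
\item With probability $\rho$, set $\chi_1=1/\rho$ and make one call, with output $\xi'$. Otherwise set $\chi_1=0$.
\item With probability $M^{-3/2}$, set $\chi_2=M^{3/2}$, draw $\nu$ from $G$, and draw an integer $k\ge0$ with probability $(1-u)u^k$. Then make $k+2$ successive groups of $M$ calls, with average outputs $\bar\xi_1,\ldots,\bar\xi_{k+2}$. Otherwise set $\chi_2=0$.
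\item Return the vector $\xi$ defined by
\begin{align}
\xi(f)&=\kappa f(Y_s)+a(f)-\kappa\Phi^a_s(f)+\chi_1\,(\xi'-a)(P^a_sf)+\kappa\chi_2W,\label{eq:xi}\\
W&=(\bar\xi_1-a)(D^a_{s\nu}f)\cdot(\bar\xi_2-a)(K_{s\nu})\cdot\frac{\prod_{j=3}^{k+2}\big(1-\bar\xi_j(K_{s\nu})\big)}{(1-u)u^k}.\notag
\end{align}
\end{enumerate}
The pilots use $\bar\theta$, and everything else is evaluated at $\theta$.

\begin{theorem}\label{th:measure}
Let Assumption~\ref{as:model} hold. There are constants $M$, $\delta$ and $r>0$ such that the following holds when $|\bar\theta-\theta_0|\le r$. The number $N$ of periods read by a call is independent of the data, and $\E e^{cN}\le C$. The entries of $\xi$ sum to one and are holomorphic in $\theta$ for $|\theta-\theta_0|\le r$. For all such $\theta$ and every $\F_t$-measurable $f$,
\begin{equation}\label{eq:measure}
\E_t|(\xi-\mu)(f)|^2\le C\|f\|^2,\qquad |\E_t(\xi-\mu)(f)|\le C\,|\theta-\theta_0|\,\|f\| .
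\end{equation}
In particular, $\E_t\xi=\mu$ at $\theta=\theta_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: termination.} The calls form a Galton--Watson tree that is determined by the auxiliary draws. The offspring distribution has an exponential moment. Its mean is $\rho+M^{-1/2}(2+u/(1-u))$, which is below one for large $M$. The tree has more than $j$ nodes only if the first $j$ nodes explored have at least $j$ children in total. By Chernoff's bound this has probability at most $e^{-cj}$. Each node reads $L_0+1$ periods, which gives the claim about $N$. Induction over the finite tree shows that $\xi(1)=1$. For small $r$ every denominator satisfies $|a(K_{s\nu})|\ge\kappa/2$, so $\xi$ is holomorphic.

\emph{Step 2: reduction to finite depth.} Let $\xi^{[j]}$ be the infeasible output obtained when every call at depth $j$ returns $\mu$ without reading data. Thus $\xi^{[0]}=\mu$. With the same auxiliary draws, $\xi^{[j]}=\xi$ for all large $j$, almost surely. Put $V=2/(1-\sqrt\rho)$. We show by induction on $j$ that $\xi^{[j]}$ is unbiased at $\theta_0$ and that
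\begin{equation}\label{eq:induction}
\big(\E_t|(\xi^{[j]}-\mu)(f)|^2\big)^{1/2}\le V\|f\|,\qquad |\E_t(\xi^{[j]}-\mu)(f)|\le M^{-1/2}\|f\|
\end{equation}
for all $t$, all complex $\F_t$-measurable $f$, and $|\theta-\theta_0|\le r$. Fatou's lemma and uniform integrability then give the first bound in \eqref{eq:measure} and unbiasedness of $\xi$ at $\theta_0$. The function $\theta\mapsto\E_t(\xi-\mu)(f)$ is holomorphic, is bounded by $V\|f\|$, and vanishes at $\theta_0$. The second bound in \eqref{eq:measure} therefore follows from the Schwarz lemma.

Suppose now that the calls made in items 2 and 3 satisfy the induction hypothesis, and write $\xi$ for the result of \eqref{eq:xi}. Split an average of $M$ successive calls into its conditional means and its martingale part. This shows that its root mean square error on $f$ is at most $\sigma\|f\|$, where $\sigma=(1+V)M^{-1/2}$. We take $M$ so large that $\sigma\le\kappa/4$.

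\emph{Step 3: the mean at $\theta_0$.} Condition on the history through the pilot. The factors of $W$ come from successive groups, so their expectations can be taken one at a time, starting from the last. Since $\sum_k(1-\mu(K_{s\nu}))^k=1/\mu(K_{s\nu})$, the conditional mean of the last two terms in \eqref{eq:xi} is
\[
(\mu-a)(P^a_sf)+\kappa\int(\mu-a)(D^a_{s\nu}f)\,\frac{(\mu-a)(K_{s\nu})}{\mu(K_{s\nu})}\,dG .
\]
Step 4 supplies the required integrability. By Lemma~\ref{lem:contraction}(i), this expression equals $(\mu-a)(f)-\kappa(p_s(f)-\Phi^a_s(f))$. Hence the conditional mean of $\xi(f)$ is $\mu(f)+\kappa(f(Y_s)-p_s(f))$, whose expectation given $\F_t$ is $\mu(f)$.

\emph{Step 4: the bounds.} In this step $C$ does not depend on $M$, $\delta$ or $r$. Since $\xi(1)=1$, we may assume that $\mu(f)=0$ and $\|f\|=1$. Omit $s$, let a superscript $0$ denote evaluation at $(\mu,\theta_0)$, and define
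\[
\omega_\nu=r+|(a-\mu)(f)|+|(a-\mu)(K_\nu f)|+|(a-\mu)(K_\nu)|,\qquad \omega=\int\omega_\nu\,dG .
\]
The three test functions are known before the pilot is computed. So Lemma~\ref{lem:pilot}, with $r\le r_0$, bounds the $L^2$ norms of $\omega_\nu$ and $\omega$ by $C(\delta+r)$. From $|K_\nu-K^0_\nu|\le Cr$ and $|a(K_\nu)|\ge\kappa/2$ we obtain
\[
|\pi^a_\nu(f)-\pi^0_\nu(f)|\le C\omega_\nu,\qquad \|D^a_\nu f-D^0_\nu f\|\le C\omega_\nu .
\]
Also $a(D^a_\nu f)=\mu(D^0_\nu f)=0$. Together with Lemma~\ref{lem:contraction}(iii), this gives
\[
|(\mu-a)(D^a_\nu f)|\le C\omega_\nu,\qquad |(\mu-a)(P^af)|\le C\omega,\qquad \|P^af\|\le\rho+C\omega .
\]
It follows that
\begin{equation}\label{eq:decomp}
(\xi-\mu)(f)=\kappa\big(f(Y_s)-p_s(f)\big)+O(\omega)+\chi_1(\xi'-\mu)(P^af)+\kappa\chi_2W .
\end{equation}
The first term has mean zero, and its second moment is at most one by \eqref{eq:bounds}.

Consider the factors of $W$, each conditional on everything that precedes its group. The first has $L^2$ norm at most $C(\omega_\nu+\sigma)$. The second has $L^2$ norm at most $\min(\omega_\nu,2)+\sigma$. Each factor $1-\bar\xi_j(K_\nu)$ has $L^2$ norm at most $1-\kappa+Cr+\sigma\le u$. Averaging over $k$, the final fraction in $W$ has second moment at most $(1-u)^{-2}$. The conditional $L^2$ norm of $W$ given $\nu$ and the pilot is thus at most $C(\omega_\nu+\sigma^2)$, and its $L^2$ norm given $\F_t$ is at most $C(\delta+r+\sigma^2)$.

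We have $\E\chi_1=\E\chi_2=1$, $\E\chi_1^2=1/\rho$ and $\E\chi_2^2=M^{3/2}$. So \eqref{eq:decomp} gives
\begin{align*}
\big(\E_t|(\xi-\mu)(f)|^2\big)^{1/2}&\le1+\sqrt\rho\,V+CM^{3/4}\sigma^2+C(V+M^{3/4})(\delta+r),\\
|\E_t(\xi-\mu)(f)|&\le\rho M^{-1/2}+C\sigma^2+C(\delta+r).
\end{align*}
Since $\sigma^2$ is of order $1/M$, we can choose $M$ so that $CM^{3/4}\sigma^2\le1/2$ and $C\sigma^2\le(1-\rho)M^{-1/2}/2$. We then choose $\delta$, and after it $r$, small enough that the right-hand sides are at most $2+\sqrt\rho V=V$ and $M^{-1/2}$. This proves \eqref{eq:induction}. A smaller $\delta$ lengthens the pilot but does not change the offspring distribution, so these choices are compatible with Step 1.
\end{proof}

\subsection{Moment construction}

Theorem~\ref{th:measure} handles linear functionals of $\mu$. Products of successive measurements handle the following larger class.

\begin{definition}\label{def:regular}
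A function $F(a,\theta)$ of a probability vector $a$ is \emph{regular} if there are constants $H$ and $R>1$ such that, on a fixed complex neighborhood of $\Theta$,
\[
F(a,\theta)=\sum_{k\ge0}a^{\otimes k}(\varphi_k),\qquad |\varphi_k(q_1,\ldots,q_k;\theta)|\le HR^{-k} .
\]
The kernels $\varphi_k$ are holomorphic in $\theta$ and real for real $\theta$, and they may depend on the observed history. Neither the constants nor the neighborhood depends on $Q$.
\end{definition}

We take the kernels to be symmetric. Let $\nabla F(\theta)$ be the function whose value at $q$ is the derivative of $F(\cdot,\theta)$ at $\mu$ in the direction $\delta_q-\mu$. It is bounded by $C$.

\begin{lemma}\label{lem:closure}
Sums and products of two regular functions are regular. If the functions $F_\nu$ or $F_q$ are regular with common constants, then $\int F_\nu\,dG$, any other average of them, and $\sum_qa_qF_q(a,\theta)$ are regular. If $F$ is regular and $|F|\le s$ everywhere for a constant $s<1$, then $1/(1-F)$ and $\log(1-F)$ are regular.
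\end{lemma}

The proof is in Appendix~\ref{app:aux}. By \eqref{eq:bounds}, the last part applies to $1-a(K_{t\nu})$ and to $1-\kappa w^a_t(q)$ on a small complex neighborhood of $\Theta$. Hence $w_t^a(q)$, its reciprocal, its derivative in $\theta$, and $(D^a_tf)(q)$ for bounded $f$ are all regular. So are the market share $\Phi^a_z(f)$ at a counterfactual index $z$, the change in consumer surplus $\int\log\{a(K'_\nu)/a(K_\nu)\}\,dG$, and the mean of a bounded function of a counterfactual choice path of fixed length.

\begin{theorem}\label{th:functional}
Let Assumption~\ref{as:model} hold, let $|\bar\theta-\theta_0|\le r$, and let $F$ be regular and known at date $t$. There is a constant $r_1>0$ such that, for every $\ell\ge1$, one can compute from periods $t+1,\ldots,t+\ell$ a statistic $\widehat F(\theta)$ that is holomorphic for $|\theta-\theta_0|\le r_1$ and satisfies there
\begin{align}
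|\E_t\widehat F(\theta_0)-F(\mu,\theta_0)|&\le Ce^{-c\ell},\label{eq:bias}\\
\big(\E_t|\widehat F(\theta)-F(\mu,\theta)|^2\big)^{1/2}&\le C\big(\|\nabla F(\theta)\|\,\tau+\tau^2\big),\qquad\tau=\ell^{-1/2}+|\theta-\theta_0| .\label{eq:mse}
\end{align}
\end{theorem}

\begin{proof}
For bounded $\ell$ take $\widehat F=0$. Otherwise make $J=\lfloor c_1\ell\rfloor$ successive calls. For small $c_1$, the event $\mathcal E$ that they finish within $\ell$ periods has probability at least $1-e^{-c\ell}$. For each $k\le\bar k=\lfloor c_2J\rfloor$, divide the first $k\lfloor J/k\rfloor$ calls into $k$ consecutive groups of equal size, with averages $\bar\xi_{k1},\ldots,\bar\xi_{kk}$. Put
\[
\widetilde F=\sum_{k\le\bar k}(\bar\xi_{k1}\otimes\cdots\otimes\bar\xi_{kk})(\varphi_k),\qquad\widehat F=1_{\mathcal E}\,\widetilde F .
\]
By \eqref{eq:measure}, the error $d_{kj}=\bar\xi_{kj}-\mu$ has conditional $L^2$ norm at most $\sigma_k\|f\|$ on any $f$ known before its group begins, where $\sigma_k=C(\sqrt{k/J}+|\theta-\theta_0|)$. Choose $c_2$ and $r_1$ so that $1+\sigma_k\le\sqrt R$. Apply this bound to the last argument of a kernel, then to the one before it, and so on. For $j_1<\cdots<j_i$ and any $\F_t$-measurable kernel $\varphi$, the result is
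\[
\E_t|(d_{kj_1}\otimes\cdots\otimes d_{kj_i})(\varphi)|^2\le\sigma_k^{2i}\,\mu^{\otimes i}(|\varphi|^2).
\]

Now substitute $\bar\xi_{kj}=\mu+d_{kj}$ and expand. The terms with two or more errors have total $L^2$ norm at most $\sum_{k\le\bar k}HR^{-k}k^2\sigma_k^2(1+\sigma_k)^k\le C\tau^2$. The terms with no error sum to $F(\mu,\theta)+O(e^{-c\ell})$. In the terms with one error, replace $k^{-1}\sum_j\bar\xi_{kj}$ by the average $\bar\xi$ of all $J$ calls. The weights on the calls change by at most $2k/J$ in $\ell^1$, so the total change is $O(1/J)$ in $L^2$. What remains is $(\bar\xi-\mu)(\nabla F)+O(e^{-c\ell})$, and the $L^2$ norm of its first term is at most $C\|\nabla F\|\tau$. This proves \eqref{eq:mse} for $\widetilde F$.

At $\theta_0$, every term containing an error has mean zero, which proves \eqref{eq:bias} for $\widetilde F$. Both bounds pass to $\widehat F$, because $F$ and $\E_t|\widetilde F|^2$ are bounded and $P(\mathcal E^c)\le e^{-c\ell}$.
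\end{proof}

For example, take $F(a,\theta)=f(Y_t)-\Phi_t^{a,\theta}(f)$, where $f$ is any bounded instrument observed before $Y_t$. Then $\widehat F(\theta)$ is a moment function that does not involve the fixed effects, and its mean at $\theta_0$ is exponentially small in $\ell$. The bound \eqref{eq:mse} adds that when $\nabla F$ is small, replacing $F$ by $\widehat F$ adds little variance. We use this next.

\section{Identification and efficient estimation}\label{sec:estimation}

So far the covariate process has been arbitrary. To learn $\theta_0$ we need it to be stable and informative.

\begin{assumption}[Ergodicity]\label{as:ergodic}
There are numbers $\zeta_L\downarrow0$ and an $\F_0$-measurable distribution $\Lambda$ over index functions obeying the bounds of Assumption~\ref{as:model}, such that
\[
\E_t\Big|\frac1L\sum_{s=t+1}^{t+L}g(z_s)-\Lambda(g)\Big|\le\zeta_L
\]
whenever $t+L\le T$ and $g$ is an $\F_t$-measurable function with $|g|\le1$ and $|g(z)-g(z')|\le\sup|z-z'|$. The supremum is over $q$, $\nu$ and complex $\theta$.
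\end{assumption}

\begin{assumption}[Identification]\label{as:ident}
There is $\lambda>0$ such that, for all $\theta\in\Theta$,
\[
\E\,\inf_a\ \Lambda\big[\KL\big(\Phi_z^{\mu,\theta_0}\,\big\|\,\Phi_z^{a,\theta}\big)\big]\ge\lambda|\theta-\theta_0|^2,
\]
where $\KL$ is the Kullback--Leibler divergence and $\Lambda$ integrates over $z$.
\end{assumption}

The distribution $\Lambda$ is unknown and may differ across individuals. Assumption~\ref{as:ergodic} holds with $\zeta_L=CL^{-1/2}$ if $z_t$ is a fixed function of a homogeneous Markov chain of covariates and finitely many lagged choices, and this chain satisfies a Doeblin condition. Because $p_t\ge\kappa\mu$, the choices contribute to that condition through a constant that is free of $Q$.

Assumption~\ref{as:ident} is the usual condition for identification from long panels. In the logit model with $z_t(q)=x_t(q)'\theta$, the minimizing $a$ solves $\Lambda(\Phi_z^{a,\theta})=\Lambda(\Phi_z^{\mu,\theta_0})$, so $a/\mu$ is bounded above and below. The divergence is then at least $c\|x'(\theta-\theta_0)+\log(a/\mu)\|_0^2$. It therefore suffices that the eigenvalues of $\E\,\Lambda[\mathrm{Var}_\mu(x-\Lambda(x))]$ be bounded away from zero. This says that the regressors vary after individual--alternative and individual--period means are removed.

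The score for $\theta$ in period $t$ is $\partial_\theta w_t/w_t$. The score for a perturbation $h(q)$ of the fixed effects is $D_th/w_t$. For a function $h$ with values in $\mathbb R^d$, let
\[
\psi_t(a,\theta,h)=\frac{\partial_\theta w^a_t-D^a_th}{w^a_t}.
\]
Let $h^*$ minimize $\Lambda[p_z(|\psi_z(\mu,\theta_0,h)|^2)]$, where $p_z=\Phi_z^{\mu,\theta_0}$. The efficient score and the information per observation are
\[
\psi^*_t=\psi_t(\mu,\theta_0,h^*),\qquad \I=\E\,\Lambda\big[p_z(\psi_z^*\psi_z^{*\prime})\big].
\]
The estimator depends on a tolerance $\epsilon\in(0,1/4)$ and on the constants in the assumptions.
\begin{enumerate}
\item Compute a preliminary estimate $\bar\theta$ from $\lceil\sqrt n\rceil$ individuals (Lemma~\ref{lem:prelim}), and set these individuals aside.
\item For each of the remaining $n'$ individuals, use the first $t_\epsilon$ periods to compute an approximation $h$ of $h^*$ (Lemma~\ref{lem:learn}). The number $t_\epsilon$ does not depend on $n$, $T$ or $Q$.
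\item Let $\ell=\lceil\epsilon T\rceil$ and $L=T-\ell-t_\epsilon$. Apply Theorem~\ref{th:functional}, using the last $\ell$ periods, to
\begin{equation}\label{eq:F}
F(a,\theta)=\frac1L\sum_{t=t_\epsilon+1}^{T-\ell}\psi_t(a,\theta,h)(Y_t),
\end{equation}
and call the result $m(\theta)$.
\item Let $\widehat\theta$ be the root in $\Theta$ of the sample average $\bar m(\theta)$ that is closest to $\bar\theta$. Set $\widehat\theta=\bar\theta$ if there is no root.
\end{enumerate}
Every vector that enters these steps is supported on alternatives that the individual chooses at some date. The index is needed only for those alternatives.

\begin{theorem}\label{th:main}
Consider any sequence of models that satisfy Assumptions~\ref{as:model}--\ref{as:ident} with the same constants. Let $n\to\infty$, let $T=T_n$, and let $Q=Q_n$ be arbitrary.
\begin{enumerate}
\item[(a)] There are constants $\epsilon$ and $T_0$ such that, if $T\ge T_0$,
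\[
|\widehat\theta-\theta_0|\le Ce^{-cT}+O_P\big((nT)^{-1/2}\big).
\]
\item[(b)] There is a choice $\epsilon=\epsilon(n,T)$ such that, if $T/\log n\to\infty$,
\[
\sqrt{nT}\,(\widehat\theta-\theta_0)=\I^{-1}\frac1{\sqrt{nT}}\sum_{i,t}\psi^*_{it}(Y_{it})+o_P(1),\qquad
\sqrt{nT}\,\I^{1/2}(\widehat\theta-\theta_0)\Rightarrow N(0,\mathrm{Id}).
\]
The matrix $\I$ is consistently estimated by $-\partial_\theta\bar m(\widehat\theta)$.
\item[(c)] The estimator in (b) is efficient. There is a parametric submodel satisfying Assumption~\ref{as:model} that is locally asymptotically normal with information $nT\I$, and $\widehat\theta$ is regular in that submodel.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Part (a) allows $T$ to be fixed. It then shows that the identified set within this class of models has diameter at most $Ce^{-cT}$, for every $Q$. It also shows that $T\ge C\log n$ suffices for the rate $(nT)^{-1/2}$. Average effects can be estimated at the same rate.

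\begin{corollary}\label{cor:ape}
Let $F_i$ be regular with common constants, and known at date $\lceil T/2\rceil$. Compute $\widehat F_i$ from the remaining periods. In the setting of Theorem~\ref{th:main}(a), possibly with a larger $T_0$,
\[
\frac1{n'}\sum_i\widehat F_i(\widehat\theta)=\frac1{n'}\sum_iF_i(\mu_i,\theta_0)+O_P\big((nT)^{-1/2}+e^{-cT}\big).
\]
\end{corollary}

\begin{proof}
Given $\bar\theta$, the errors $\widehat F_i(\theta_0)-F_i(\mu_i,\theta_0)$ are independent, with mean $O(e^{-cT})$ and variance $O(1/T)$. By \eqref{eq:mse} and Cauchy's formula, the supremum of $|\partial_\theta\widehat F_i|$ over a fixed ball around $\theta_0$ has bounded second moment. Now apply Theorem~\ref{th:main}(a).
\end{proof}

The average on the right is the one we would compute if $\theta_0$ and all the fixed effects were observed.

\section{Limits of the approach}\label{sec:limits}

We first show that the exponential term in Theorem~\ref{th:main}(a) is needed. The argument is a quantitative form of the nonidentification result of Bonhomme, Dano and Graham (2023), and we include it for completeness.

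\begin{proposition}\label{prop:lower}
There are constants for Assumptions~\ref{as:model}--\ref{as:ident} such that, for every $Q\ge2$ and $T\ge1$, two admissible models generate the same distribution of the data while their parameters differ by $e^{-CT}$. Uniform $\sqrt{nT}$-consistency therefore requires $T\ge c\log n$.
\end{proposition}

\begin{proof}
Take $\mu_q=0$ for $q>2$, $z_t(1)=\theta X_t$, $z_t(2)=0$ and $X_t\in\{0,1\}$. Let $A_1-A_2$ be uniform on three points. Let $f_x^\theta\in\mathbb R^3$ collect the three probabilities of choosing alternative 1 when $X_t=x$. The vectors $\mathbf 1$, $f_0^1$ and $f_1^1$ are linearly independent. Indeed, a linear relation would give a quadratic in $e^{A_1-A_2}$ with three roots, and hence an identity between rational functions with different poles.

In the first model, $\theta=1$ and the $X_t$ are independent fair coins. Let $b(y)\in\mathbb R^3$ collect the joint probabilities of an observed history $y$ of covariates and choices and of the three values of the effect. We construct the corresponding vectors $b'(y)$ for $\theta'=1+\eta$, with the same sums. Start from $b'=b$ at the empty history. When the next covariate $x$ is drawn, put $b'(y,x)=b'(y)/2+(-1)^xv$, where $v$ solves
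\[
v\cdot\mathbf 1=0,\qquad b'(y,x)\cdot f_x^{\theta'}=\tfrac12\,b(y)\cdot f_x^1\quad(x=0,1).
\]
For small $\eta$ the solution exists, and $|v|\le C(|b'(y)-b(y)|+\eta)$. These equations make the probabilities of the next covariate and the next choice agree in the two models.

By induction, $|b'(y)-b(y)|\le C^t\eta$ after $t$ periods, while the entries of $b(y)$ are at least $c^{t+1}$. Take $\eta=e^{-CT}$ with $C$ large. The implied feedback probabilities $1/2\pm v_j/b'_j(y)$ are then within $1/(4T)$ of $1/2$. Both models satisfy Assumption~\ref{as:ergodic} with $\Lambda$ given by a fair coin and $\zeta_L=CL^{-1/2}$. Both satisfy Assumption~\ref{as:ident} by the rank condition stated after it.
\end{proof}

Uniformity in $Q$ is also not a general property of random utility models. The next result shows that the conclusion of Corollary~\ref{cor:ape} fails for the nested logit.

\begin{proposition}\label{prop:nested}
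Consider a nested logit with fixed effects, $J$ nests of two alternatives, and known nesting parameter $1/2$. Let $z_t=0$ in the data. The target is the average total share of the first alternatives in the nests when their utilities are raised by $\log2$. If $J/(nT^2)\to\infty$, no estimator of this share is uniformly consistent.
\end{proposition}

\begin{proof}
Given utilities $v_q$, a nest is chosen with probability proportional to $(\sum_q e^{2v_q})^{1/2}$, where the sum is over its members. Within the nest, $q$ is chosen with probability proportional to $e^{2v_q}$. In the first model, let the values of $e^{2A_q}$ be $(1/2,1/2)$ in every nest. In the second, let them be $(1,0)$ or $(0,1)$ with equal probability, independently across nests and individuals. The target is $4/5$ in the first model and tends to $2/3$ in the second. In both models, nests are chosen uniformly. The data have the same distribution unless some individual chooses a nest twice, which has probability at most $nT^2/J$.
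\end{proof}

\section{Conclusion}\label{sec:conclusion}

In a mixed logit with a bounded index, the number of fixed effects per individual affects neither the rate at which the common parameters can be estimated nor the panel length needed for efficiency. This holds with arbitrary lags and unknown feedback, and the rate extends to counterfactual shares and welfare. The reason is that the fixed effects can be measured without bias from a short stretch of choices, even though they cannot be estimated accurately.

The results describe what is statistically attainable. Our constants grow quickly with the bound on the index, and we have not studied finite-sample performance. In a short panel with one lag, strict exogeneity and IIA, the exact moment conditions of Dano, Honor\'e and Weidner (2026) remain the natural choice. Our proofs do not cover Gaussian taste shocks or permanent individual-specific slopes on time-varying covariates. Proposition~\ref{prop:nested} shows that some restriction on substitution patterns is necessary, and finding the weakest one is an open problem.

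\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Berry, S., J. Levinsohn and A. Pakes (1995). Automobile prices in market equilibrium. \emph{Econometrica} 63, 841--890.

Berry, S., O. Linton and A. Pakes (2004). Limit theorems for estimating the parameters of differentiated product demand systems. \emph{Review of Economic Studies} 71, 613--654.

Beyhum, J., G. Dhaene, C. Pakel and M. Weidner (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.

Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80, 1337--1385.

Bonhomme, S., K. Dano and B. Graham (2023). Identification in a binary choice panel data model with a predetermined covariate. arXiv:2301.05733.

Bonhomme, S., K. Jochmans and M. Weidner (2026). A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.

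Chamberlain, G. (1980). Analysis of covariance with qualitative data. \emph{Review of Economic Studies} 47, 225--238.

Dano, K. (2023). Transition probabilities and moment restrictions in dynamic fixed effects logit models. arXiv:2303.00083.

Dano, K., B. Honor\'e and M. Weidner (2026). Dynamic panel multinomial logit models. arXiv:2610.17104.

Dhaene, G. and M. Weidner (2023). Approximate functional differencing. \emph{SERIEs} 14, 379--416.

Guadagni, P. and J. Little (1983). A logit model of brand choice calibrated on scanner data. \emph{Marketing Science} 2, 203--238.

Hahn, J. and G. Kuersteiner (2011). Bias reduction for dynamic nonlinear panel models with fixed effects. \emph{Econometric Theory} 27, 1152--1191.

Hahn, J. and W. Newey (2004). Jackknife and analytical bias reduction for nonlinear panel models. \emph{Econometrica} 72, 1295--1319.

Henry-Labord\`ere, P., N. Oudjane, X. Tan, N. Touzi and X. Warin (2019). Branching diffusion representation of semilinear PDEs and Monte Carlo approximation. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 55, 184--210.

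Honor\'e, B. and E. Kyriazidou (2000). Panel data discrete choice models with lagged dependent variables. \emph{Econometrica} 68, 839--874.

Honor\'e, B. and M. Weidner (2025). Moment conditions for dynamic panel logit models with fixed effects. \emph{Review of Economic Studies}; arXiv:2005.05942.

Khan, S., F. Ouyang and E. Tamer (2021). Inference on semiparametric multinomial response models. \emph{Quantitative Economics} 12, 743--777.

Kitazawa, Y. (2022). Transformations and moment conditions for dynamic fixed effects logit models. \emph{Journal of Econometrics} 229, 350--362.

Koltchinskii, V. and M. Li (2023). Functional estimation in high-dimensional and infinite-dimensional models. Preprint.

Lyne, A.-M., M. Girolami, Y. Atchad\'e, H. Strathmann and D. Simpson (2015). On Russian roulette estimates for Bayesian inference with doubly-intractable likelihoods. \emph{Statistical Science} 30, 443--467.

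McFadden, D. and K. Train (2000). Mixed MNL models for discrete response. \emph{Journal of Applied Econometrics} 15, 447--470.

McLeish, D. (2011). A general method for debiasing a Monte Carlo estimator. \emph{Monte Carlo Methods and Applications} 17, 301--315.

Nacu, \c{S}. and Y. Peres (2005). Fast simulation of new coins from old. \emph{Annals of Applied Probability} 15, 93--115.

Nemirovski, A., A. Juditsky, G. Lan and A. Shapiro (2009). Robust stochastic approximation approach to stochastic programming. \emph{SIAM Journal on Optimization} 19, 1574--1609.

Neyman, J. and E. Scott (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.

Rasch, G. (1960). \emph{Probabilistic Models for Some Intelligence and Attainment Tests}. Copenhagen: Danish Institute for Educational Research.

Shi, X., M. Shum and W. Song (2018). Estimating semi-parametric panel multinomial choice models using cyclic monotonicity. \emph{Econometrica} 86, 737--761.

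von Neumann, J. (1951). Various techniques used in connection with random digits. \emph{National Bureau of Standards Applied Mathematics Series} 12, 36--38.
\par}

\appendix

\section{Proofs of Lemmas \ref{lem:pilot} and \ref{lem:closure}}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
Divide the periods into consecutive blocks $j=1,\ldots,J+1$ of length $L$. Let $\hat p_j$ be the empirical distribution of the choices in block $j$. Let $\bar p_j$ and $\bar\Psi_j^\theta$ be the block averages of $p_s$ and $\Psi_s$. Starting from $a_{J+1}=\hat p_{J+1}$ and $b_{J+1}=\bar p_{J+1}$, define
\[
a_j=\bar\Psi_j^{\bar\theta}(a_{j+1})+\kappa\hat p_j,\qquad b_j=\bar\Psi_j^{\theta_0}(b_{j+1})+\kappa\bar p_j .
\]
These are probability vectors. The pilot is $a=a_1$. It is Lipschitz in $\bar\theta$ because $\Psi_s$ is Lipschitz in $(a,\theta)$ for the $\ell^1$ norm.

Since $\mu=\bar\Psi_j^{\theta_0}(\mu)+\kappa\bar p_j$, Lemma~\ref{lem:contraction}(iii) gives $|b_1-\mu|_1\le2\rho^J$. By \eqref{eq:bounds}, $b_j\le(\kappa^{-1}+J)\mu$. The Cauchy--Schwarz inequality therefore gives
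\[
|(b_1-\mu)(f)|^2\le2(\kappa^{-1}+J)\rho^J\|f\|^2 .
\]
Fix $J$ so that the right-hand side is at most $\delta^2\|f\|^2/4$.

Let $e_j$ be the smallest constant that bounds the conditional $L^2$ norm of $(a_j-b_j)(f)$, given the history before block $j$, for all $f$ that are measurable at that time and satisfy $\|f\|\le1$. The quantity $(\hat p_j-\bar p_j)(f)$ is an average of martingale differences, with $L^2$ norm at most $(\kappa L)^{-1/2}$. In particular, $e_{J+1}\le(\kappa L)^{-1/2}$.

For any probability vector $a$, any $b\le(\kappa^{-1}+J)\mu$ and $\|f\|\le1$,
\[
|\pi_{s\nu}^{a,\bar\theta}(f)-\pi_{s\nu}^{b,\theta_0}(f)|\le C_J\big(|(a-b)(K_{s\nu}f)|+|(a-b)(K_{s\nu})|+|\bar\theta-\theta_0|\big),
\]
where $K_{s\nu}$ is evaluated at $\bar\theta$. This follows from $\pi^a(f)-\pi^b(f)=(a-b)(K(f-\pi^b(f)))/a(K)$ and $b(|f|)\le(\kappa^{-1}+J)^{1/2}$. For $s$ in block $j$, the functions $K_{s\nu}f$ and $K_{s\nu}$ have norm at most one and are known before block $j+1$ begins. Minkowski's inequality therefore gives
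\[
e_j\le C_J\big(e_{j+1}+|\bar\theta-\theta_0|+L^{-1/2}\big).
\]
Hence $e_1\le\delta/2$ if $L$ is large and $r_0$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
For a given representation, put $|F|_R=\sum_kR^k\sup|\varphi_k|$. Regularity is equivalent to a bound on $|F|_R$ for some $R>1$, after decreasing $R$ if necessary. This quantity is subadditive and submultiplicative, which covers sums and products. For averages, average the kernels. For $\sum_qa_qF_q$, treat $q$ as one more argument of the kernels.

For the last claim, it suffices to find a representation with $|F|_{R'}$ below a constant less than one, for some constant $R'>1$. The power series of $1/(1-F)$ and $\log(1-F)$ then converge in $|\cdot|_{R'}$.

Let $\eta=(1-s)/4$. Choose $k_0$ with $\sum_{k>k_0}HR^{-k/2}\le\eta$, and let $F_0$ be the sum of the terms of degree at most $k_0$. Then $|F_0|\le s+\eta$ at every probability vector. For $j\ge k_0$, define $U(q_1,\ldots,q_j)$ as the sum over $k\le k_0$ of the average of $\varphi_k$ over all $k$-tuples of distinct positions. Then $F_0(a)=a^{\otimes j}(U)$. If repeated positions are allowed in these averages, we obtain $F_0$ evaluated at the empirical distribution of $q_1,\ldots,q_j$. A random $k$-tuple has a repeated position with probability at most $k^2/(2j)$. Hence $|U|\le s+\eta+\sum_{k\le k_0}Hk^2/j$, which is at most $s+2\eta$ for a $j$ that depends only on $H$, $R$ and $s$.

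Represent $F$ by $U$ together with the terms of degree above $k_0$. For $R'\le\sqrt R$ we get $|F|_{R'}\le(R')^j(s+2\eta)+\eta$. This is at most $1-\eta/2$ when $R'$ is close enough to one.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{app:main}

Unless other arguments are shown, all objects are evaluated at $(\mu,\theta_0)$. The functions of $z$ to which we apply Assumption~\ref{as:ergodic} are bounded and Lipschitz with constants free of $Q$, by \eqref{eq:bounds} and Cauchy's estimate for derivatives in $\theta$. That assumption is conditional, and $\mu$ is $\F_0$-measurable. We may therefore apply it for each alternative $q$ and then average with weights $\mu_q$.

\subsection{Auxiliary results}

Define $\Gamma(h)=\Lambda[D_z\psi_z(h)]$, which is a function of the alternative.

\begin{lemma}\label{lem:score}
The minimizer $h^*$ can be chosen with $|h^*(q)|\le C_*$ for all $q$, where $C_*$ is a constant. Moreover,
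\[
\|\Gamma(h)\|\le C\|h-h^*\|_0,\qquad\mu\big((h^*-h)'\Gamma(h)\big)\ge\kappa^3\|h-h^*\|_0^2,\qquad \I\ge2\lambda\,\mathrm{Id}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contraction}(ii), $D_z$ is self-adjoint in $L^2(\mu)$ and $\mu(fD_zf)\ge\kappa\|f\|_0^2$. Hence $\kappa\|f\|_0\le\|D_zf\|\le C\|f\|_0$. The criterion defining $h^*$ is therefore a strictly convex quadratic modulo constants, with gradient $-2\Gamma(h)$. It has a unique minimizer with $\mu(h^*)=0$ that vanishes off the support of $\mu$, and $\Gamma(h^*)=0$ on that support. Consequently $\Gamma(h)=\Lambda[D_z\{D_z(h^*-h)/w_z\}]$ there, which gives the first two inequalities.

Taking $h=0$ shows that $\|h^*\|\le C$, and so $\|\psi_z^*\|\le C$. For any $f$, the function $D_zf-w_zf$ is bounded pointwise by $C\|f\|$. Applying this to $\psi_z^*$ and to $h^*$ gives $D_z\psi_z^*=-w_zh^*+O(1)$ pointwise. Since $\Gamma(h^*)=0$ and $\Lambda(w_z)\ge\kappa$, the function $h^*$ is bounded.

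Finally, take $a\propto\mu\exp\{-(\theta-\theta_0)'h^*\}$ in Assumption~\ref{as:ident}. The score of this family is $\psi_z^*$, and the derivatives of its log likelihood are bounded. Its expected divergence is thus $\frac12(\theta-\theta_0)'\I(\theta-\theta_0)+O(|\theta-\theta_0|^3)$, which gives the bound on $\I$.
\end{proof}

\begin{lemma}\label{lem:prelim}
For every $r'>0$ there is an estimator $\bar\theta$, using a number of periods that depends only on $r'$ and the constants, such that $P(|\bar\theta-\theta_0|>r')\to0$ as the number of individuals grows. The convergence is uniform over the models.
\end{lemma}

\begin{proof}
Use a block $\mathcal B_1$ of $L$ periods, then a pilot $a$ of accuracy $\delta$ computed at the candidate value $\theta$, and then two further blocks $\mathcal B_2$ and $\mathcal B_3$ of $L$ periods. Let $v=L^{-1}\sum_{t\in\mathcal B_1}w_t^{a,\theta}$, so that $\kappa\le v\le1/\kappa$. Let $\hat p$ be the empirical distribution of the choices in $\mathcal B_3$. With $K_{t\nu}$ evaluated at $\theta$, define
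\[
S(\theta)=\frac1L\sum_{t\in\mathcal B_2}\log\int\frac{(K_{t\nu}/v)(Y_t)}{\hat p(K_{t\nu}/v)}\,dG(\nu),
\]
and let $\bar\theta$ maximize the sample average of $S$ over $\Theta$. For fixed $L$ and $\delta$, the function $S$ is bounded and Lipschitz in $\theta$, uniformly over the models. Its sample average therefore converges to $\E S$ uniformly in $\theta$ and over the models.

Put $\bar p=\Lambda(p_z)=\mu\,\Lambda(w_z)$. The functions $K_{t\nu}/v$ are known before $\mathcal B_3$ begins. By Assumption~\ref{as:ergodic} and a martingale variance bound, replacing $\hat p$ by $\bar p$ changes $\E S(\theta)$ by $O(\zeta_L+L^{-1/2})$. After this replacement the integral equals $\Phi_t^{b,\theta}(Y_t)/\bar p(Y_t)$, where $b=b(\theta)$ is the probability vector proportional to $\bar p/v$. The vector $b$ is measurable before $\mathcal B_2$ begins, and $b/\mu$ is bounded above and below. A second use of Assumption~\ref{as:ergodic} gives
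\[
\E S(\theta)=\E\Lambda[\KL(p_z\|\bar p)]-\E\Lambda[\KL(p_z\|\Phi_z^{b(\theta),\theta})]+O(\zeta_L+L^{-1/2}).
\]
The first term is free of $\theta$. The second expectation is at least $\lambda|\theta-\theta_0|^2$.

At $\theta_0$ we have $|w^a_t-w^\mu_t|\le C\int|(a-\mu)(K_{t\nu})|\,dG$. Lemma~\ref{lem:pilot} and Assumption~\ref{as:ergodic} then give $\E\mu(|v-\Lambda(w_z)|)\le C(\delta+\zeta_L)$. The same bound follows for $\E|b(\theta_0)-\mu|_1$. Since the likelihood ratios are bounded, it also holds for the second expectation at $\theta_0$. Thus
\[
\E S(\theta_0)-\E S(\theta)\ge\lambda|\theta-\theta_0|^2-C(\delta+\zeta_L+L^{-1/2}).
\]
Choose $\delta$ and $L$ so that the last term is below $\lambda r'^2/2$.
\end{proof}

\begin{lemma}\label{lem:learn}
For every $\epsilon>0$ there are $t_\epsilon$ and $r_\epsilon>0$ such that, if $|\bar\theta-\theta_0|\le r_\epsilon$, the first $t_\epsilon$ periods yield a function $h$ with coordinates in $[-C_*,C_*]$ and $\E\|h-h^*\|_0^2\le\epsilon^2$.
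\end{lemma}

\begin{proof}
We use projected stochastic gradient descent, analyzed as in Nemirovski et al.\ (2009). Start at $h_0=0$. Given $h_j$, read a block of $L$ periods and form
\[
F_q(a,\theta)=\frac1L\sum_t\big(D^a_t\psi_t(a,\theta,h_j)\big)(q).
\]
These functions are regular with common constants, by Lemma~\ref{lem:closure}. Apply Theorem~\ref{th:functional} to all of them on the next $L$ periods, and put $\widehat\Gamma_j(q)=\widehat F_q(\bar\theta)$. By \eqref{eq:mse}, the Lipschitz continuity of $F_q$ in $\theta$, and Assumption~\ref{as:ergodic},
\[
\E\|\widehat\Gamma_j-\Gamma(h_j)\|^2\le e^2:=C(\zeta_L+L^{-1}+r_\epsilon^2).
\]
Let $h_{j+1}$ be $h_j+J^{-1/2}\widehat\Gamma_j$ with its coordinates truncated to $[-C_*,C_*]$. Truncation does not increase the distance to $h^*$. So Lemma~\ref{lem:score} gives, for $e\le1$,
\[
\E\|h_{j+1}-h^*\|^2\le\E\|h_j-h^*\|^2-2\kappa^3J^{-1/2}\,\E\|h_j-h^*\|_0^2+CJ^{-1/2}e+CJ^{-1}.
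\]
Sum over $j<J$, and let $h$ be the average of $h_0,\ldots,h_{J-1}$. By convexity, $\E\|h-h^*\|_0^2\le C(J^{-1/2}+e)$. Take $J$ and $L$ large and $r_\epsilon$ small.
\end{proof}

\subsection{Proof details}

Fix $\epsilon$. By Lemma~\ref{lem:prelim} we may condition on a value of $\bar\theta$ within any prescribed distance of $\theta_0$. The remaining individuals are then independent and identically distributed. Take $T\ge T_\epsilon$, where $T_\epsilon$ is large enough that $t_\epsilon\le\epsilon T$, $T\ge\epsilon^{-3}$, $\ell^{-1/2}\le r_1$ and $\zeta_L+L^{-1}\le\epsilon^2$. The constants below do not depend on $\epsilon$, because the bound on $h$ does not.

\paragraph{The gradient of $F$ is small.} For all $a$ and $\theta$,
\begin{equation}\label{eq:identity}
\Phi_t^{a,\theta}\big(\psi_t(a,\theta,h)\big)=0 .
\end{equation}
Differentiate this identity at $\mu$ in the direction $\delta_q-\mu$, using Lemma~\ref{lem:contraction}(i). This shows that the summand for period $t$ in $\nabla F(\theta_0)(q)$ has conditional mean $-(D_t\psi_t(h))(q)$ given $\F_{t-1}$. The summands are bounded. By a martingale variance bound, Assumption~\ref{as:ergodic}, and Lemmas~\ref{lem:score} and \ref{lem:learn},
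\begin{equation}\label{eq:smallgrad}
\E\|\nabla F(\theta_0)\|^2\le C\big(L^{-1}+\zeta_L+\E\|\Gamma(h)\|^2\big)\le C\epsilon^2 .
\end{equation}

\paragraph{The moment function is close to the efficient score.} By \eqref{eq:identity}, $\E F(\mu,\theta_0)=0$. So \eqref{eq:bias} gives
\begin{equation}\label{eq:m1}
|\E m(\theta_0)|\le Ce^{-c\epsilon T}.
\end{equation}
By \eqref{eq:mse} and \eqref{eq:smallgrad}, $m(\theta_0)-F(\mu,\theta_0)$ has $L^2$ norm at most $C(\epsilon\ell^{-1/2}+\ell^{-1})\le C\sqrt{\epsilon/T}$. Replacing $h$ by $h^*$ in \eqref{eq:F} changes $F(\mu,\theta_0)$ by an average of martingale differences, with $L^2$ norm at most $C\epsilon/\sqrt T$. Extending that average to all $T$ periods changes it by at most $C\sqrt{\epsilon/T}$, since $L\ge(1-3\epsilon)T$. Hence
\begin{equation}\label{eq:m2}
\E\Big|m(\theta_0)-\frac1T\sum_{t=1}^T\psi_t^*(Y_t)\Big|^2\le\frac{C\epsilon}{T}.
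\end{equation}

\paragraph{The Jacobian.} Apply Cauchy's formula to $m(\theta)-F(\mu,\theta)$ on circles of radius $\ell^{-1/2}$ around $\theta_0$. On these circles, $\|\nabla F(\theta)\|\le\|\nabla F(\theta_0)\|+C\ell^{-1/2}$. So \eqref{eq:mse} and \eqref{eq:smallgrad} give
\[
\E|\partial_\theta m(\theta_0)-\partial_\theta F(\mu,\theta_0)|\le C(\epsilon+\ell^{-1/2})\le C\epsilon .
\]
Let $s_t=\partial_\theta w_t/w_t$. Differentiating \eqref{eq:identity} in $\theta$ gives $p_t(\partial_{\theta}\psi_t(h))=-p_t(\psi_t(h)s_t')$. Replace $h$ by $h^*$ on the right and apply Assumption~\ref{as:ergodic}. This gives $\E\partial_\theta F(\mu,\theta_0)=-\E\Lambda[p_z(\psi_z^*s_z')]+O(\epsilon)$. Now $s_z=\psi_z^*+D_zh^*/w_z$, and by self-adjointness
\[
\Lambda\big[p_z\big(\psi_z^*(D_zh^*/w_z)'\big)\big]=\mu\big(\Gamma(h^*)h^{*\prime}\big)=0 .
\]
Therefore
\begin{equation}\label{eq:m3}
\E\,\partial_\theta m(\theta_0)=-\I+O(\epsilon).
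\end{equation}
Finally, $\E|m(\theta)|^2\le C$ on the complex ball of radius $r_1$. By Cauchy's formula and Minkowski's inequality, the suprema of the first two derivatives of $m$ over a smaller fixed ball have second moments bounded by $C$.

\paragraph{Part (a).} Use \eqref{eq:m3}, the derivative bounds, and Chebyshev's inequality. Uniformly on the smaller ball,
\begin{equation}\label{eq:jac}
|\partial_\theta\bar m(\theta)+\I|\le C(\epsilon+|\theta-\theta_0|)+O_P(n^{-1/2}).
\end{equation}
Recall that $\I\ge2\lambda\,\mathrm{Id}$, and choose $\epsilon$ and a radius $r_2$ small. With probability tending to one, the symmetric part of $-\partial_\theta\bar m$ is then at least $\lambda\,\mathrm{Id}$ on the real ball of radius $r_2$ around $\theta_0$. By \eqref{eq:m1} and \eqref{eq:m2},
\[
|\bar m(\theta_0)|\le Ce^{-c\epsilon T}+O_P\big((nT)^{-1/2}\big).
\]
For $T\ge T_0$, this is below $\lambda r_2/4$ with probability tending to one. The strongly monotone map $-\bar m$ points outward on the boundary of the ball. It therefore has exactly one root in the ball, and that root lies within $|\bar m(\theta_0)|/\lambda$ of $\theta_0$. Taking $|\bar\theta-\theta_0|\le r_2/4$ makes it the root closest to $\bar\theta$. This proves (a).

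\paragraph{Part (b).} Let $Z=(nT)^{-1/2}\sum_{i,t}\psi^*_{it}(Y_{it})$. The individuals set aside in step 1 contribute $o_P(1)$ to $Z$. By \eqref{eq:m1} and \eqref{eq:m2}, the mean square of $\sqrt{nT}\,\bar m(\theta_0)-Z$ is at most $C\epsilon+CnTe^{-2c\epsilon T}+o(1)$.

Expand $\bar m$ between $\theta_0$ and $\widehat\theta$, and use \eqref{eq:jac}. All the bounds above are uniform over the models. So for each small $\epsilon$ there is $N_\epsilon$ such that, whenever $n\ge N_\epsilon$ and $T\ge N_\epsilon\log n$,
\[
P\big(|\sqrt{nT}(\widehat\theta-\theta_0)-\I^{-1}Z|>C\epsilon^{1/4}\big)\le C\epsilon^{1/2}.
\]
Take $\epsilon(n,T)=1/k$, where $k\le n$ is the largest integer with $N_{1/k}\le\min(n,T/\log n)$. Then $\epsilon(n,T)\to0$, and the expansion in (b) follows. With $N_\epsilon$ also large enough to control the remainder in \eqref{eq:jac}, that bound gives consistency of $-\partial_\theta\bar m(\widehat\theta)$.

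The variables $T^{-1/2}\sum_t\psi^*_{it}(Y_{it})$ are independent across $i$. Each is a normalized martingale with bounded increments, so its fourth moment is bounded. Its variance is $\I+O(\zeta_T)$ by Assumption~\ref{as:ergodic}. Lyapunov's central limit theorem gives $\I^{-1/2}Z\Rightarrow N(0,\mathrm{Id})$.

\paragraph{Part (c).} For $b\in\mathbb R^d$, replace $\theta_0$ by $\theta_0+b/\sqrt{nT}$, and replace $\mu_i$ by the probability vector proportional to $\mu_i\exp(-b'h_i^*/\sqrt{nT})$. Hold fixed the distribution of the variables in $\F_0$, and the conditional distribution of the covariates given those variables and the past. Suppose even that the variables in $\F_0$ are observed.

The score per observation is $\psi_{it}^*(Y_{it})$, and the second and third derivatives of the log likelihood per observation are bounded by Lemma~\ref{lem:score}. By the information equality and the law of large numbers across individuals, the log likelihood ratio is
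\[
b'Z-\tfrac12\,b'\I b+o_P(1).
\]
This is local asymptotic normality. Along any subsequence on which $\I$ converges, the convolution theorem shows that no regular estimator has asymptotic variance below $\I^{-1}$. The expansion in (b) and Le Cam's third lemma show that $\widehat\theta$ is regular in this submodel and attains the bound. \qed

\end{document}
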